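\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\title[Absolute continuity by pigeonholing]{A pigeonhole proof of absolute
continuity for inhomogeneous Schr\"odinger equations on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burq proved that weak-$*$ limits of the densities $|u_n|^2\,dt\,dx$ are
absolutely continuous when the $u_n$ solve Schr\"odinger equations on $\T^d$
with data bounded in $L^2$ and sources bounded in $L^1_tL^2_x$. His proof takes
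as given the homogeneous case, due to Bourgain and to Anantharaman and Maci\`a.
We give a short proof of the whole statement, homogeneous case included, from
Fej\'er's theorem, the pigeonhole principle and Minkowski's inequality.
\end{abstract}

\maketitle

\section{Introduction}

This note is about how much Schr\"odinger waves can concentrate on the torus
$\T^d=\R^d/\Z^d$, $d\ge1$. To a bounded sequence $(u_{n,0})$ in $L^2(\T^d)$ we
attach the waves and the measures
\[
 u_n=e^{it\Delta}u_{n,0},\qquad \nu_n=|u_n(t,x)|^2\,dt\,dx .
\]
The starting point is a theorem of Bourgain~\cite{Bo} and
Anantharaman--Maci\`a~\cite{AM} (see~\cite{Ja} for eigenfunctions).

\begin{thm}\label{thm.1}
The weak-$*$ limits of $(\nu_n)$ on $\R\times\T^d$ are all absolutely
continuous with respect to $dt\,dx$.
\end{thm}

\begin{rem}
Bourgain's method splits the frequencies into separated clusters and argues by
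induction on their dimension. It has recently been developed for observability
problems in~\cite{BZ,LY}. The proof in~\cite{AM} uses two-microlocal measures,
and also describes the limits, which we do not attempt.
\end{rem}

Burq~\cite{Bu} extended Theorem~\ref{thm.1} to equations with a source term
(Theorem~\ref{thm.2} below). He cuts the Duhamel integral into infinitely many
truncated free waves in the manner of Christ and Kiselev~\cite{CK}, applies
Theorem~\ref{thm.1} to each, and concludes with an approximation lemma.

Our aim is to prove Burq's theorem directly, without assuming
Theorem~\ref{thm.1}. We show that all normalized free waves are small on one
and the same neighbourhood of a given compact null set. The source term is
then handled by Minkowski's inequality, with no decomposition in time. To find
the neighbourhood, we attach to each frequency a subspace of $\R^d$ that grows
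with a scale parameter. It can grow at most $d$ times, so among many scales
there is one at which it is stationary for most of the $L^2$ mass. This remark
replaces both the cluster decomposition and the induction on dimension.

The ingredients have precedents. Our subspaces are analogues of the resonant
modules of~\cite{AM,BLM}. Lemma~\ref{lem} is a qualitative form of the linear
algebra behind the cluster lemmas of Connes~\cite{Co} and Granville--Spencer
(see~\cite[Section 3]{BZ}, and compare~\cite[Lemma 5.1]{BLM}). Selecting a
scale by pigeonholing is a classical device, much used by Bourgain~\cite{Ta},
and our use of Minkowski's inequality is the usual one for Strichartz
estimates. Finally, Burq and Zhu~\cite{BZ} deduce from Theorem~\ref{thm.1} a
uniform statement of the same kind as Proposition~\ref{prop}. What we
contribute is the direct proof of that proposition and the resulting route to
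Theorem~\ref{thm.2}.

\section{Inhomogeneous Schr\"odinger equations}

We write $\|\cdot\|$ for the norm of $L^2(\T^d)$, and
$\Omega_T=(0,T)\times\T^d$.

\begin{defn}
Following~\cite{Bu}, a bounded sequence $(u_n)$ in $L^2(\Omega_T)$ has property
$(AC_T)$ if every weak-$*$ limit of $|u_n|^2\,dt\,dx$ on $\Omega_T$ is
absolutely continuous with respect to $dt\,dx$.
\end{defn}

\begin{thm}[Burq]\label{thm.2}
Assume that $(u_{n,0})$ is bounded in $L^2(\T^d)$ and that $(f_n)$ is bounded
in $L^1_{\mathrm{loc}}(\R;L^2(\T^d))$. Then the solutions of
\[
 (i\partial_t+\Delta)u_n=f_n,\qquad u_n|_{t=0}=u_{n,0},
\]
have property $(AC_T)$ for every $T>0$.
\end{thm}

Theorem~\ref{thm.1} is the case $f_n=0$, after a translation in time. As
in~\cite{Bu}, potentials are covered as well.

\begin{cor}
If $V\in L^1_{\mathrm{loc}}(\R;\mathcal L(L^2(\T^d)))$, then solutions
$u_n\in C^0(\R;L^2(\T^d))$ of $(i\partial_t+\Delta+V(t))u_n=0$ with initial
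data bounded in $L^2(\T^d)$ have property $(AC_T)$ for every $T>0$.
\end{cor}

Indeed, Duhamel's formula and Gronwall's lemma bound $\|u_n(t)\|$ on bounded
time intervals, uniformly in $n$, so Theorem~\ref{thm.2} applies with
$f_n=-Vu_n$.

We shall obtain Theorem~\ref{thm.2} from an estimate on free waves.

\begin{prop}\label{prop}
Let $K\subset\Omega_T$ be a compact set of Lebesgue measure zero, and let
$\eps>0$. There is an open set $U$, with $K\subset U\subset\Omega_T$, such that
\begin{equation}\label{eq.free}
 \|e^{it\Delta}g\|_{L^2(U)}\le(1+\sqrt T)\,\eps\,\|g\|
 \qquad\text{for all } g\in L^2(\T^d).
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm.2}]
Let $K$, $\eps$ and $U$ be as in the proposition. For $0<t<T$,
\[
 u_n(t)=e^{it\Delta}u_{n,0}
 -i\int_0^T 1_{s<t}\;e^{it\Delta}\bigl(e^{-is\Delta}f_n(s)\bigr)\,ds .
\]
Take the $L^2(U)$ norm inside the integral, bound $1_{s<t}$ by $1$, and
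use~\eqref{eq.free} for each $s$. This gives
\[
 \|u_n\|_{L^2(U)}\le(1+\sqrt T)\,\eps
 \Bigl(\|u_{n,0}\|+\int_0^T\|f_n(s)\|\,ds\Bigr)\le C\eps,
\]
with $C$ independent of $n$ and $\eps$. Since $U$ is open, any weak-$*$ limit
$\nu$ of $|u_n|^2\,dt\,dx$ satisfies $\nu(K)\le\nu(U)\le C^2\eps^2$. Hence
$\nu$ vanishes on every compact null set, and by inner regularity on every
Borel null set.
\end{proof}

It remains to prove the proposition. Let $\Lambda=2\pi\Z^d$ be the lattice of
frequencies. For $R\ge0$, call $k,\ell\in\Lambda$ \emph{$R$-neighbours} if
\[
 |k-\ell|\le R\qquad\text{and}\qquad\bigl||k|^2-|\ell|^2\bigr|\le R,
\]
and set
\[
 E_R(k)=\operatorname{span}_\R\{\ell-k:\ \ell\text{ is an $R$-neighbour of }k\}
 \subset\R^d .
\]
For fixed $k$, the space $E_R(k)$ is nondecreasing in $R$.

\begin{lem}\label{lem}
For each $R\ge0$ there is $D(R)<\infty$ such that, for all $k,\ell\in\Lambda$,
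\[
 k-\ell\in E_R(k)\cap E_R(\ell)\quad\Longrightarrow\quad|k-\ell|\le D(R).
\]
\end{lem}

\begin{proof}
Choose a basis $(m_i)$ of $E_R(k)$ such that each $k+m_i$ is an $R$-neighbour
of $k$. Then $|m_i|\le R$, and
$2k\cdot m_i=|k+m_i|^2-|k|^2-|m_i|^2$ has modulus at most $R+R^2$. There are
only finitely many linearly independent families of lattice vectors of length
at most $R$. So $\sum|c_i|\le C_R|\sum c_im_i|$ for all real $c_i$, with $C_R$
independent of $k$. With $D(R)=C_R(R+R^2)$ we get
\[
 2|k\cdot m|\le D(R)|m|\qquad\text{for all }k\in\Lambda,\ m\in E_R(k).
\]
If $m=k-\ell$ lies in both $E_R(k)$ and $E_R(\ell)$, it follows that
$|m|^2=k\cdot m-\ell\cdot m\le D(R)|m|$.
\end{proof}

We denote by $N(R)$ the number of $m\in\Lambda$ with $|m|\le D(R)$.

\begin{proof}[Proof of Proposition~\ref{prop}]
\emph{Step 1: the set $U$.} For any $\delta>0$ there is a continuous function
$\phi\ge0$ on $\R\times\T^d$, with $\phi>1$ on $K$ and $\int\phi\le\delta$,
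whose Fourier transform
\[
 \widehat\phi(\tau,m)=\int_{\R\times\T^d}\phi(t,x)\,e^{-i(\tau t+m\cdot x)}
 \,dt\,dx,\qquad(\tau,m)\in\R\times\Lambda,
\]
has compact support. Indeed, as $K$ is compact and null, there is a continuous
compactly supported $\chi\ge0$ with $\chi=2$ on $K$ and $\int\chi\le\delta$.
Its Fej\'er means in all the variables are nonnegative, have the same integral
and converge uniformly to $\chi$, so one of them will do.

Fix an integer $J\ge d/\eps^2$ and put $R_0=0$. For $j=1,\dots,J$ in turn,
choose such a function $\phi_j$ with
\begin{equation}\label{eq.phi}
 N(R_{j-1})\int\phi_j\le\eps^2,
\end{equation}
and then $R_j\ge R_{j-1}$ so large that $\widehat\phi_j$ is supported in
$\{|\tau|\le R_j,\ |m|\le R_j\}$. The set
\[
 U=\{(t,x)\in\Omega_T:\ \phi_j(t,x)>1\text{ for all }j=1,\dots,J\}
\]
is open and contains $K$. By density, it suffices to prove~\eqref{eq.free} for
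finite sums $g=\sum_k a_ke^{ik\cdot x}$ with $\sum_k|a_k|^2=1$.

\smallskip
\emph{Step 2: a good scale.} Let
\[
 B_j=\{k\in\Lambda:\ E_{R_j}(k)\ne E_{R_{j-1}}(k)\}.
\]
A nondecreasing chain of subspaces of $\R^d$ jumps at most $d$ times, so each
$k$ belongs to at most $d$ of the sets $B_1,\dots,B_J$. Hence, for some $j$,
\begin{equation}\label{eq.bad}
 \sum_{k\in B_j}|a_k|^2\le\frac dJ\le\eps^2 .
\end{equation}

\smallskip
\emph{Step 3: the other frequencies.} For this $j$, let
$v=\sum_{k\notin B_j}a_ke^{i(k\cdot x-|k|^2t)}$. Then
\[
 \int_U|v|^2\le\int\phi_j|v|^2
 =\sum_{k,\ell\notin B_j}a_k\overline{a_\ell}\;
 \widehat\phi_j\bigl(|k|^2-|\ell|^2,\ \ell-k\bigr).
\]
A pair $k,\ell\notin B_j$ contributes only if $k$ and $\ell$ are
$R_j$-neighbours. In that case
\[
 k-\ell\in E_{R_j}(k)\cap E_{R_j}(\ell)=E_{R_{j-1}}(k)\cap E_{R_{j-1}}(\ell),
\]
and Lemma~\ref{lem} gives $|k-\ell|\le D(R_{j-1})$. Using
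$|\widehat\phi_j|\le\int\phi_j$ and~\eqref{eq.phi}, we find
\[
 \int_U|v|^2\le\Bigl(\int\phi_j\Bigr)
 \sum_{|k-\ell|\le D(R_{j-1})}\frac{|a_k|^2+|a_\ell|^2}{2}
 = N(R_{j-1})\int\phi_j\le\eps^2 .
\]
By~\eqref{eq.bad}, $\|e^{it\Delta}g-v\|_{L^2(\Omega_T)}\le\sqrt T\,\eps$, and
\eqref{eq.free} follows from the triangle inequality.
\end{proof}

\begin{rem}
The argument of~\cite{Bu} has the merit of passing from Theorem~\ref{thm.1} to
Theorem~\ref{thm.2} for an abstract unitary group. Ours does so too, because
Theorem~\ref{thm.1} implies Proposition~\ref{prop} by compactness. If the
proposition failed for some $K$ and $\eps$, there would be unit vectors $g_n$
whose waves have mass at least $\eps^2$ within distance $1/n$ of $K$. A
weak-$*$ limit of their densities would give mass at least $\eps^2$ to every
compact neighbourhood of $K$, hence to $K$. This implication and the Minkowski
step use only that $e^{it\Delta}$ is a unitary group.
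\end{rem}

\begin{rem}
No arithmetic property of $\Lambda$ was used, so the proof holds on every flat
torus, rational or not. On the other hand, $U$ depends on the set $K$, and we
do not obtain the uniform integrability of $|e^{it\Delta}g|^2$, $\|g\|=1$,
conjectured in~\cite{BZ}.
\end{rem}

\section{An illustration}

Burq~\cite[Section 2]{Bu} deduces from Theorem~\ref{thm.2} that quantum limits
of $\Delta+V$, $V\in\mathcal L(L^2(\T^d))$, are absolutely continuous, and asks
for a proof that does not go through the evolution equation. The method above
provides one. Normalized eigenfunctions of $\Delta+V$ satisfy the assumptions
of the next statement with $M=\|V\|_{\mathcal L(L^2)}$.

\begin{prop}
Let $u_n\in H^2(\T^d)$ and $\lambda_n\in\C$ satisfy $\|u_n\|=1$ and
$\|(\Delta+\lambda_n)u_n\|\le M$. Then every weak-$*$ limit of $|u_n|^2\,dx$ is
absolutely continuous on $\T^d$.
\end{prop}

\begin{proof}
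Let $K\subset\T^d$ be a compact null set and $\eps>0$. Carry out Step~1 with
functions $\phi_j$ of $x$ alone, starting from $R_0=2/\eps$. This yields an
open set $U\supset K$ in $\T^d$. Given $n$, write
$u_n=\sum_ka_ke^{ik\cdot x}$, choose $j$ satisfying~\eqref{eq.bad}, and put
\[
 A=\bigl\{k\notin B_j:\ \bigl||k|^2-\lambda_n\bigr|\le1/\eps\bigr\},\qquad
 v=\sum_{k\in A}a_ke^{ik\cdot x}.
\]
Parseval's identity gives $\|u_n-v\|\le(1+M)\eps$. Any $k,\ell\in A$ satisfy
$\bigl||k|^2-|\ell|^2\bigr|\le R_0\le R_j$, so they are $R_j$-neighbours
whenever $\widehat\phi_j(\ell-k)\ne0$. The computation of Step~3 then gives
$\int_U|v|^2\le\eps^2$. Thus $\|u_n\|_{L^2(U)}\le(2+M)\eps$ for all $n$, and
every weak-$*$ limit vanishes on $K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} N.~Anantharaman and F.~Maci\`a,
\emph{Semiclassical measures for the Schr\"odinger equation on the torus},
J. Eur. Math. Soc. \textbf{16} (2014), 1253--1288.

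\bibitem{BLM} D.~Bambusi, B.~Langella and R.~Montalto,
\emph{Spectral asymptotics of all the eigenvalues of Schr\"odinger operators on
flat tori}, arXiv:2007.07865.

\bibitem{Bo} J.~Bourgain,
\emph{Analysis results and problems related to lattice points on surfaces},
Contemp. Math. \textbf{208}, Amer. Math. Soc., 1997, 85--109.

\bibitem{Bu} N.~Burq,
\emph{Semiclassical measures for inhomogeneous Schr\"odinger equations on
tori}, Anal. PDE \textbf{6} (2013), 1421--1427; arXiv:1209.3739.

\bibitem{BZ} N.~Burq and H.~Zhu,
\emph{Observability of Schr\"odinger propagators on tori in rough settings},
arXiv:2509.23965.

\bibitem{CK} M.~Christ and A.~Kiselev,
\emph{Maximal functions associated to filtrations},
J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem{Co} B.~Connes,
\emph{Sur les coefficients des s\'eries trigonom\'etriques convergentes
sph\'eriquement}, C. R. Acad. Sci. Paris S\'er. A \textbf{283} (1976),
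159--161.

\bibitem{Ja} D.~Jakobson,
\emph{Quantum limits on flat tori},
Ann. of Math. \textbf{145} (1997), 235--266.

\bibitem{LY} K.~Le Balc'h and J.~Yu,
\emph{Quantitative observability of the Schr\"odinger equation in the torus
from open sets}, arXiv:2605.02480.

\bibitem{Ta} T.~Tao,
\emph{Exploring the toolkit of Jean Bourgain},
Bull. Amer. Math. Soc. \textbf{58} (2021), 155--171.

\end{thebibliography}

\end{document}
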